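\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\balpha}{{\bm\alpha}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\vh}{{\bm h}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\Nab}{N_{\balpha,\mm}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Cov}{Cov}

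\title[Coprimality of integer parts of polynomials]
{Sharp error terms for the coprimality of\\ integer parts of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1=m_1<\dots<m_k$, and let $\alpha_1,\dots,\alpha_k$ be irrational numbers of type at most $\tau$. We count the integers $n\le x$ with $\gcd(n,\fl{\alpha_1n^{m_1}},\dots,\fl{\alpha_kn^{m_k}})=1$ with error $O(x^{1-\gamma+o(1)})$, where $\gamma=\min\{1/(\tau+1),1/K\}$ and $K$ is an explicit function of $m_k$. This improves a theorem of Banks and Shparlinski in every case. For $k\ge2$ we show that the exponent is optimal whenever $\tau\ge K-1$, and that the exact exponent for almost all coefficients is $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A theorem of Watson~\cite{Wat}, reproved by Estermann~\cite{Est}, states that for irrational $\alpha$ the integers $n$ coprime to $\fl{\alpha n}$ have density $6/\pi^2$. More generally, fix a sequence $\mm=(m_j)_{j=1}^k$ of integers with $1=m_1<\dots<m_k$. For $\balpha=(\alpha_j)_{j=1}^k\in\R^k$, let $\Nab(x)$ count the positive integers $n\le x$ such that
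\begin{equation}\label{eq:gcd}
\gcd(n,\fl{\alpha_1n^{m_1}},\dots,\fl{\alpha_kn^{m_k}})=1,
\end{equation}
and put
$$
E(x):=\Nab(x)-\frac{x}{\zeta(k+1)}.
$$
Bergelson and Richter~\cite{BR} asked, for $m_j=j$, whether $E(x)=o(x)$ when all $\alpha_j$ are irrational. Banks and Shparlinski~\cite{BS} proved that if all $\alpha_j$ have type at most $\tau$ (see \S\ref{sec:types}), then
\begin{equation}\label{eq:goal}
E(x)\ll x^{1-\gamma+o(1)}\qquad(x\to\infty)
\end{equation}
with
\begin{equation}\label{eq:BS}
\gamma=\frac1{3\tau+2}\quad(k=1),\qquad
\gamma=\frac18\min\Bigl\{\frac1{m_k\tau},\frac1{m_k^2-m_k}\Bigr\}\quad(k\ge2).
\end{equation}
Champagne~\cite{Cham} has since answered the question of Bergelson and Richter in full, without an error term. Chatterjee~\cite{Chat1,Chat2} has studied the related problem for a single nonlinear polynomial. To our knowledge, the exponents~\eqref{eq:BS} have not been improved. This leaves the following problem.

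\begin{question}\label{q:main}
What is the supremum $\gamma(\mm,\tau)$ of the numbers $\gamma$ for which~\eqref{eq:goal} holds whenever all $\alpha_j$ have type at most $\tau$?
\end{question}

We show that $\gamma(\mm,\tau)=1/(\tau+1)$ for every $\mm$ with $k\ge2$, once $\tau$ exceeds an explicit threshold. In particular, the optimal exponent in this range does not depend on the degrees.

\subsection{Types of irrational numbers}\label{sec:types}
Write $\|t\|$ for the distance from $t$ to $\Z$. The \emph{type} of an irrational $\alpha$ is the supremum of the $\vartheta$ with $\liminf_{q\to\infty}q^\vartheta\|q\alpha\|=0$. It is always at least $1$, and it equals $1$ for almost all $\alpha$. Replacing $q^\vartheta$ by $\exp(q^\vartheta)$ gives the \emph{exponential type} used in~\cite{BS}.

To measure rational approximation at a single scale $Y\ge1$, we put
$$
\Lambda(\alpha;Y):=\min_{q\in\N}\bigl(q+Y\|q\alpha\|\bigr),
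\qquad
\rho(x):=\min_{1\le j\le k}\Lambda(\alpha_j;x^{m_j})^{1/m_j}.
$$
Dirichlet's theorem gives $\Lambda(\alpha;Y)\le2\sqrt Y$. If $\alpha$ has type at most $\tau$, or exponential type at most $\tau_\star>0$, then the definitions give respectively
\begin{equation}\label{eq:Lambda}
\Lambda(\alpha;Y)\ge Y^{1/(\tau+1)+o(1)},\qquad
\Lambda(\alpha;Y)\ge(\log Y)^{1/\tau_\star+o(1)}\qquad(Y\to\infty).
\end{equation}

\subsection{Statement of results}
Define an increasing function $K$ by
$$
K(1):=2,\qquad K(2):=3,\qquad K(m):=\min\{2^{m-1},m^2-m\}\quad(m\ge3).
$$

\begin{theorem}\label{thm:type}
If every $\alpha_j$ is irrational of type at most $\tau$, then
$$
\Nab(x)=\frac{x}{\zeta(k+1)}+O\bigl(x^{1-\gamma+o(1)}\bigr),
\qquad
\gamma:=\min\Bigl\{\frac1{\tau+1},\frac1{K(m_k)}\Bigr\}.
$$
\end{theorem}

For example, if $\mm=(1,2,3)$ and $\tau=3$, then $\gamma=1/4$, whereas~\eqref{eq:BS} gives $1/72$. By~\eqref{eq:Lambda}, Theorem~\ref{thm:type} follows from the next estimate, which has no Diophantine hypothesis and is proved in \S\ref{sec:upper}.

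\begin{theorem}\label{thm:uniform}
For all $\balpha\in\R^k$, $x\ge1$ and $\eps>0$ we have
$$
E(x)\ll xR^{-1+\eps},\qquad R:=\min\bigl\{\rho(x),x^{1/K(m_k)}\bigr\},
$$
where the implied constant depends only on $\mm$ and $\eps$.
\end{theorem}

Since $\rho(x)\to\infty$ when all $\alpha_j$ are irrational, this makes Champagne's answer quantitative. If all $\alpha_j$ have exponential type at most $\tau_\star>0$, it gives
\begin{equation}\label{eq:exp}
E(x)\ll x(\log x)^{-1/(m_k\tau_\star)+o(1)}.
\end{equation}
For $k\ge2$, the argument of~\cite{BS} saves a smaller power of $\log x$, and does so only when $\tau_\star<1/(m_k^2-m_k+1)$.

For almost all $\balpha$ and $k\ge2$, the exponent in~\eqref{eq:BS} is $\frac18(m_k^2-m_k)^{-1}$. In \S\ref{sec:metric} we find the true value.

\begin{theorem}\label{thm:metric}
Let $k\ge2$. For almost all $\balpha\in\R^k$ we have
$$
E(x)\ll x^{1/2+o(1)}\qquad\text{and}\qquad E(x)=\Omega(x^{1/2}).
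$$
\end{theorem}

Here $f=\Omega(g)$ means that $f$ is not $o(g)$. The next result, proved in \S\ref{sec:lower}, gives lower bounds for all larger types.

\begin{theorem}\label{thm:lower}
Let $k\ge2$ and $\tau>1$. There is a number $\alpha_k$ of type $\tau$ such that, for almost all $(\alpha_1,\dots,\alpha_{k-1})$,
$$
E(x)=\Omega\bigl(x^{1-1/(\tau+1)}\bigr).
$$
Likewise, for each $\tau_\star>0$ there is a number $\alpha_k$ of exponential type $\tau_\star$ such that $E(x)=\Omega\bigl(x(\log x)^{-1/(m_k\tau_\star)}\bigr)$ for almost all $(\alpha_1,\dots,\alpha_{k-1})$.
\end{theorem}

Thus for $k\ge2$ the exponent in~\eqref{eq:exp} is optimal for every $\tau_\star>0$, and
$$
\gamma(\mm,\tau)=\frac1{\tau+1}\qquad\text{for all }\tau\ge K(m_k)-1.
$$
For $k\ge2$ and $1\le\tau<K(m_k)-1$ we obtain only $1/K(m_k)\le\gamma(\mm,\tau)\le1/(\tau+1)$, and Question~\ref{q:main} remains open there. We expect the upper bound to be the truth. When $m_k\ge3$, our lower bound already equals the saving that the methods of Weyl and Vinogradov give for a single exponential sum of degree $m_k$.

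The case $k=1$, treated in \S\ref{sec:linear}, is different: it depends on the supremum $\Theta\in[\frac12,1]$ of the real parts of the zeros of $\zeta(s)$.

\begin{theorem}\label{thm:linear}
Let $k=1$. Then
$$
\gamma(\mm,\tau)\ge\min\Bigl\{\frac12,\frac1{\tau+\Theta}\Bigr\}\quad(\tau\ge1),
\qquad
\gamma(\mm,\tau)\le\min\Bigl\{\frac1\tau,\frac{2-\Theta}{\tau+1}\Bigr\}\quad(\tau>2-\Theta).
$$
\end{theorem}

Hence, for $k=1$ and any $\tau>3/2$, the exponent $1/(\tau+1)$ can be increased if and only if $\Theta<1$. The bound $\Theta\le7/8$ announced in~\cite{OAI}, on which none of our theorems depends, yields the exponent $1/(\tau+7/8)$ for $\tau\ge9/8$.

\begin{remark}
As in~\cite{BS}, one may add to each $\alpha_jn^{m_j}$ with $j\ge2$ a real polynomial of degree less than $m_j$. Theorems~\ref{thm:type} and~\ref{thm:uniform} and their proofs remain valid.
\end{remark}

\section{Preliminaries}

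\subsection{Notation}
We write $\e(t):=\exp(2\pi it)$, and $\sigma_0(n)$ for the number of divisors of $n$. The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. In this section and the next, implied constants depend only on $\eps$ and on the degrees and dimensions involved.

Let $\chi_d$ be the indicator function of $\{t\in\R:\{t\}<1/d\}$. Its Fourier coefficients satisfy
\begin{equation}\label{eq:chi}
\widehat\chi_d(0)=1/d,\qquad|\widehat\chi_d(h)|\le\min\{1/d,1/|h|\}\quad(h\ne0).
\end{equation}

\subsection{Denominators of Diophantine approximations}
We use the following form of a familiar principle: many approximations of the same quality must come from a single fraction.

\begin{lemma}\label{lem:lattice}
Suppose that $M\ge1$ distinct positive integers $v\le V$ satisfy $\|v\theta_i\|\le\Delta_i$ for $i=1,\dots,s$. If $M>8V\Delta_i$ for all $i$, then there is a positive integer $q\le V/M$ with $\|q\theta_i\|\le\Delta_i/M$ for all $i$. In particular, for any $Y\ge1$,
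\begin{equation}\label{eq:bohr}
\#\{1\le v\le V:\|v\theta\|\le\Delta\}\le8V\Delta+\frac{V+Y\Delta}{\Lambda(\theta;Y)}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, and let $b_v$ be an integer nearest to $v\theta_i$. The origin and the $M$ points $(v,b_v)$ lie in a parallelogram of area $2V\Delta_i<M/4$. If they were not collinear, then $M\ge2$, and by Pick's theorem their convex hull would have area at least $(M-1)/2\ge M/4$. Hence all $b_v/v$ equal one reduced fraction $a_i/r_i$.

The least common multiple $q$ of the $r_i$ divides every $v$, so the largest $v$ is at least $Mq$. For this $v$ we get $\|q\theta_i\|\le q|\theta_i-a_i/r_i|=(q/v)\|v\theta_i\|\le\Delta_i/M$. Finally, if the count $M$ in~\eqref{eq:bohr} exceeds $8V\Delta$, it follows that $\Lambda(\theta;Y)\le(V+Y\Delta)/M$.
\end{proof}

\subsection{Counting points in a small box}
In place of the Koksma--Sz\"usz inequality we use a standard variant that takes the size of the box into account.

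\begin{lemma}\label{lem:box}
Let $1\le d\le H$ be integers, and let $\bm t_n=(t_{n,j})\in\R^s$ for $1\le n\le N$. Then
$$
\sum_{n=1}^N\prod_{j=1}^s\chi_d(t_{n,j})-\frac N{d^s}
\ll\frac NH+\sum_{\vh}\prod_{j=1}^s\frac1{d+|h_j|}\,
\biggl|\sum_{n=1}^N\e(\vh\cdot\bm t_n)\biggr|,
$$
where $\vh$ runs over the nonzero integer vectors in $[-H,H]^s$.
\end{lemma}

\begin{proof}
Selberg's trigonometric polynomials $P^-\le\chi_d\le P^+$ have degree at most $H$ and mean $1/d\pm1/(H+1)$; see~\cite[Chapter~1]{Mont}. By~\eqref{eq:chi}, their coefficients are $O(1/(d+|h|))$. We have
$$
0\le\prod_jP^+(t_j)-\prod_j\chi_d(t_j)\le\sum_j(P^+-P^-)(t_j)\prod_{i\ne j}P^+(t_i).
$$
Expanding the polynomials and summing over $n$ gives the result.
\end{proof}

\subsection{Bounds on Weyl sums: major arcs}
Let $m\ge2$ and $N\ge1$ be integers, and let $f(X)=\theta_0+\theta_1X+\dots+\theta_mX^m\in\R[X]$, where $\theta_m$ may vanish. Put
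$$
Z(f,q):=q+\sum_{j=1}^mN^j\|q\theta_j\|.
$$
We call $f$ \emph{$m$-major} if some $q\in\N$ satisfies
\begin{equation}\label{eq:major}
q\le4m^2N,\qquad\|q\theta_j\|\le(4m^2)^{-1}N^{1-j}\quad(2\le j\le m).
\end{equation}
This condition does not involve $\theta_1$. By Dirichlet's theorem, it always holds when $m=2$.

The following bound is a version of~\cite[Lemma~4.4]{Bak1}. We include a proof because it is important that no factor $N^\eps$ occurs.

\begin{lemma}\label{lem:major}
If $q$ satisfies~\eqref{eq:major}, then $q$ has a divisor $r$ such that $Z(f,r)\ll N$ and, for every interval $I\subseteq[1,N]$,
$$
\sum_{n\in I}\e(f(n))\ll NZ(f,r)^{-1/m+\eps}.
$$
\end{lemma}

\begin{proof}
Removing a common factor, we find $r\mid q$ and integers $a_2,\dots,a_m$ with $\gcd(r,a_2,\dots,a_m)=1$ and $|r\theta_j-a_j|\le(4m^2)^{-1}N^{1-j}$. Let $a_1$ be an integer nearest to $r\theta_1$, and put
$$
Z:=Z(f,r),\qquad\beta_j:=\theta_j-a_j/r,\qquad g(y):=\sum_{j=1}^m\beta_jy^j.
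$$
Then $r\le Z\ll N$, and $|g'|\le3/(4r)$ on $[0,N]$. By Hua's bound for complete sums~\cite[Theorem~7.1]{Vau},
$$
\e\Bigl(\frac{a_1n+\dots+a_mn^m}r\Bigr)=\sum_{-r/2<b\le r/2}c_b\,\e(bn/r),
\qquad c_b\ll r^{-1/m+\eps}.
$$
For each $b$, the function $g'+b/r$ has $O(1)$ monotonic pieces and is at most $7/8$ in absolute value. Hence $\sum_{n\in I}\e(g(n)+bn/r)$ differs by $O(1)$ from the corresponding integral~\cite[Lemma~4.8]{Tit}.

If $b\ne0$, then $|g'+b/r|\ge|b|/(4r)$, so the integral is $O(r/|b|)$. For $b=0$ we use the bound
$$
\int_0^X\e(g(y))\,dy\ll X\Bigl(1+\sum_j|\beta_j|X^j\Bigr)^{-1/m}
$$
of~\cite[Theorem~7.3]{Vau}. Its right side increases with $X$ and equals $N(r/Z)^{1/m}$ at $X=N$. Altogether our sum is $O\bigl(r^\eps(NZ^{-1/m}+r^{1-1/m})\bigr)$, and the lemma follows since $r\le Z\ll N$.
\end{proof}

\subsection{Bounds on Weyl sums: minor arcs}
Let $\theta_j(y)$ be the coefficient of $X^j$ in $f(X+y)$, and put $L:=m!$.

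\begin{lemma}\label{lem:shift}
Let $s\in\{2,3\}$, $r\in\N$ and $T>0$, and let $0\le y'<y\le N$ be integers. If $\|r(\theta_{j-1}(y)-\theta_{j-1}(y'))\|\le TN^{1-j}$ for $s\le j\le m$, then
$$
\|Lr(y-y')\theta_j\|\ll TN^{1-j}\qquad(s\le j\le m).
$$
\end{lemma}

\begin{proof}
The binomial theorem gives
\begin{equation}\label{eq:shift}
\theta_{j-1}(y)-\theta_{j-1}(y')=(y-y')\Bigl(j\theta_j+\sum_{i>j}P_{ij}\theta_i\Bigr)
\end{equation}
with integers $P_{ij}\ll N^{i-j}$. Put $L_j:=j(j+1)\cdots m$ and $L_{m+1}:=1$. Multiplying~\eqref{eq:shift} by $L_{j+1}r$, we obtain $\|L_jr(y-y')\theta_j\|\ll TN^{1-j}$ by descending induction on $j$.
\end{proof}

We recall two tools. The \emph{large sieve}~\cite[Lemma~5.3]{Vau} concerns a trigonometric polynomial $P$ in $\ell$ variables, of degree at most $N_j$ in the $j$th variable. If any two of the points $\bxi_1,\bxi_2,\dots$ are, for some $j$, at distance at least $\delta_j$ modulo one in the $j$th coordinate, then
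\begin{equation}\label{eq:LS}
\sum_i|P(\bxi_i)|^2\ll\prod_{j=1}^\ell(N_j+\delta_j^{-1})\int_{[0,1]^\ell}|P|^2.
\end{equation}
\emph{Vinogradov's mean value theorem}~\cite{BDG,Woo} states that, for $s=\ell(\ell+1)/2$, the system $n_1^j+\dots+n_s^j=n_{s+1}^j+\dots+n_{2s}^j$ $(1\le j\le\ell)$ has $O(N^{s+\eps})$ integer solutions with $|n_i|\le N$.

The next lemma is the main new ingredient. For a single $\beta$, statements of this kind are the inverse theorems of Baker~\cite{Bak1,Bak2}; see also the recent refinement by Hu~\cite{Hu}. The point here is that one can sum over well-spaced linear coefficients at no cost.

\begin{lemma}\label{lem:minor}
Let $m\ge3$ and $K:=K(m)$, and suppose that $f$ is not $m$-major. Let $\cB\subset\R$ satisfy $\|\beta-\beta'\|\ge1/N$ for distinct $\beta,\beta'\in\cB$. Then, for every interval $I\subseteq[1,N]$,
$$
\sum_{\beta\in\cB}|S(\beta)|^K\ll N^{K-1+\eps},
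\qquad\text{where}\quad S(\beta):=\sum_{n\in I}\e(f(n)+\beta n).
$$
\end{lemma}

\begin{proof}
We use induction on $m$. Fix a sufficiently small $\kappa=\kappa(m)>0$, and consider the condition
\begin{equation}\label{eq:star}
\text{there is $q\in\N$ with $q\le N$ and }\|q\theta_j\|\le\kappa N^{1-j}\quad(3\le j\le m).
\end{equation}

\medskip\noindent{\sc Case 1:} \emph{$m\ge6$ and~\eqref{eq:star} fails.}
Here $K=m(m-1)$. Let $\kappa_1>0$ be small in terms of $\kappa$ and $m$. For integers $0\le y\le\kappa_1N$ and $\beta\in\cB$, consider the points
$$
\bxi(y,\beta):=(\theta_1(y)+\beta,\theta_2(y),\dots,\theta_{m-1}(y)).
$$
They satisfy the spacing condition of~\eqref{eq:LS} with $\delta_j=\kappa_1N^{-j}$. Indeed, two points with the same $y$ are separated in the first coordinate. If two points with $y>y'$ were not separated in any other coordinate, Lemma~\ref{lem:shift} with $s=3$ would give~\eqref{eq:star} with $q=L(y-y')$.

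Put $G(\bxi):=\sum_{|n|\le N}\e(\xi_1n+\dots+\xi_{m-1}n^{m-1}+\theta_mn^m)$. Shifting $n$ by $y$ and detecting the interval $I-y$ by orthogonality, we obtain
$$
|S(\beta)|\le\int_0^1|G(\bxi(y,\beta+t))|\min\{N,\|t\|^{-1}\}\,dt.
$$
We apply H\"older's inequality, sum over $y$ and $\beta$, and use~\eqref{eq:LS} with $P=G^{K/2}$ for each $t$. This gives
$$
N\sum_{\beta\in\cB}|S(\beta)|^K\ll(\log2N)^KN^{K/2}\int_{[0,1]^{m-1}}|G|^K\ll N^{K+\eps}
$$
by the mean value theorem with $\ell=m-1$.

\medskip\noindent{\sc Case 2:} \emph{$m\le5$, or~\eqref{eq:star} holds.}
Put
$$
f_u(X):=f(X+u)-f(X),\qquad V_u:=\sum_{n,\,n+u\in I}\e(f_u(n)).
$$
Since $|S(\beta)|^2=\sum_uV_u\e(u\beta)$, the large sieve applied to $S^2$ gives
$$
\sum_{\beta\in\cB}|S(\beta)|^4\ll N\int_0^1|S|^4\ll N^3+N\sum_{u=1}^N|V_u|^2.
$$
As $K\ge4$, it is therefore enough to prove that
\begin{equation}\label{eq:Vu}
\sum_{u=1}^N|V_u|^2\ll N^{3-4/K+\eps}.
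\end{equation}

If~\eqref{eq:star} holds, then by~\eqref{eq:shift} the same $q$ shows that every $f_u$ is $(m-1)$-major, provided $\kappa$ is small. If $m=3$, every $f_u$ is $2$-major in any case. If $m\in\{4,5\}$ and $f_u$ is not $(m-1)$-major, then $V_u\ll N^{1-2/K+\eps}$ by induction, and such $u$ make an acceptable contribution to~\eqref{eq:Vu}.

For each remaining $u$, Lemma~\ref{lem:major} provides $r_u$ with
$$
T_u:=Z(f_u,r_u)\ll N,\qquad V_u\ll N^{1+\eps}T_u^{-1/(m-1)},
$$
and we take $r_u\mid q$ when~\eqref{eq:star} holds. We claim that
\begin{equation}\label{eq:count}
\#\{u:T_u\le T\}\ll TN^\eps\qquad(1\le T\ll N).
\end{equation}
Granting this, dyadic summation shows that these $u$ contribute $O(N^{3-2/(m-1)+\eps})$. Since $K\ge2(m-1)$, this proves~\eqref{eq:Vu}.

To prove~\eqref{eq:count}, note that $T_u\le T$ implies $r_u\le T$ and, by Lemma~\ref{lem:shift},
$$
\|Lr_uu\theta_j\|\le\Delta_j:=C_1TN^{1-j}\qquad(2\le j\le m),
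$$
with $C_1=C_1(m)$. Let $C$ be a sufficiently large constant.

Suppose first that~\eqref{eq:star} holds, and that $M\ge CT$ of these $u$ share the value $r_u=r$. We apply Lemma~\ref{lem:lattice} to the numbers $Lr\theta_2,\dots,Lr\theta_m$ with $V=N$, which is allowed since $N\Delta_j\le C_1T$. It gives $q'$ with
$$
q'Lr\le LN/C,\qquad\|q'Lr\theta_j\|\le(C_1/C)N^{1-j}\quad(2\le j\le m).
$$
Then $f$ is $m$-major, a contradiction. As $q$ has $O(N^\eps)$ divisors, \eqref{eq:count} follows.

Suppose next that~\eqref{eq:star} fails. The integers $v=Lr_uu$ are at most $V:=LTN$, and $V\Delta_j\ll T^2/N\ll T$ for $j\ge3$. If they took at least $CT$ distinct values, Lemma~\ref{lem:lattice} applied to $\theta_3,\dots,\theta_m$ would give~\eqref{eq:star}. So they take $O(T)$ values. Each arises from $O(N^\eps)$ values of $u$, and~\eqref{eq:count} follows again.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:upper}

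\subsection{Preliminary transformation and plan of the proof}
We start as in~\cite{BS}. Since $d\mid\fl t$ exactly when $\chi_d(t/d)=1$, M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\Nab(x)=\sum_{d\le x}\mu(d)A_d,\qquad
A_d:=\sum_{n\le x/d}\ \prod_{j=1}^k\chi_d(\alpha_jd^{m_j-1}n^{m_j}).
\end{equation}
We may assume that $R\ge8$, and we split the sum at $H:=\fl{R/4}$.
\begin{itemize}
\item[(1)] For $d>H$ we use only $\alpha_1$, following ideas of Watson~\cite{Wat} and Estermann~\cite{Est}.
\item[(2)] For $d\le H$ we pass to Weyl sums of length $x/d$. On the minor arcs, averaging over the linear frequency makes up for the shortening of the sums.
\item[(3)] On the major arcs, we show that multiplying $\alpha_j$ by $hd^{m_j-1}$ does little harm on average over $d$ and $h$.
\end{itemize}

\subsection{Large $d$}\label{sec:large}
Let $q$ attain the minimum in $\Lambda:=\Lambda(\alpha_1;x)$, let $a$ be an integer nearest to $q\alpha_1$, and put $\eta:=q\alpha_1-a$. Then $\gcd(a,q)=1$ by minimality, and
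$$
R\le\Lambda=q+x|\eta|\le2\sqrt x,\qquad\min\{x/q,1/|\eta|\}\le2x/\Lambda.
$$
Define the integer
$$
r(n):=an-q\fl{\alpha_1n}=q\{\alpha_1n\}-\eta n,
$$
and write $A_d=A_d'+A_d''$, where $A_d''$ counts those $n$ with $r(n)=0$.

Every $n$ counted by $A_d$ has $|r(n)|\le\Lambda/d$. Those with a given value of $r(n)$ lie in one class modulo $q$ and in an interval of length at most $\min\{x/d,q/(d|\eta|)\}$. Hence $A_d'=0$ for $d>\Lambda$, and otherwise
$$
A_d'\le\frac{2\Lambda}d\Bigl(1+\frac{2x}{d\Lambda}\Bigr)\ll\frac{\Lambda^2+x}{d^2}\ll\frac x{d^2}.
$$

If $n$ is counted by $A_d''$, then $n=tq$ with $t\le x/(dq)$ and $0\le\eta t<1/d$. Thus $A_d''\le2x/(d\Lambda)$. Moreover, $r(dn)=dr(n)$ when $\{\alpha_1n\}<1/d$. It follows that $\sum_{d\le x}\mu(d)A_d''$ counts the $n\le x$ that satisfy both~\eqref{eq:gcd} and $r(n)=0$, so this sum lies between $0$ and $A_1''$. Therefore
\begin{equation}\label{eq:large}
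\sum_{H<d\le x}\mu(d)A_d\ll\sum_{d>H}\frac x{d^2}+\sum_{d\le H}A_d''\ll\frac{x\log R}R.
\end{equation}

\subsection{Small $d$}
Put $N:=\fl{x/d}$ and
$$
S_d(\vh):=\sum_{n=1}^N\e\Bigl(\sum_{j=1}^kh_j\alpha_jd^{m_j-1}n^{m_j}\Bigr).
$$
Since $R\le\sqrt x$, Lemma~\ref{lem:box} yields
\begin{equation}\label{eq:small}
\sum_{d\le H}\mu(d)A_d-\frac x{\zeta(k+1)}\ll\frac{x\log R}R+\sum_{j=1}^kW_j,
\qquad
W_j:=\sum_{d\le H}\sum_{\vh}\frac{|S_d(\vh)|}{\prod_i(d+|h_i|)}.
\end{equation}
In $W_j$ we sum over the integer vectors $\vh\in[-H,H]^k$ whose last nonzero coordinate is $h_j$.

The following lemma handles the major arcs.

\begin{lemma}\label{lem:average}
Let $j\ge2$, $m:=m_j$, $\alpha:=\alpha_j$ and $Z_{d,h}:=\Lambda\bigl(hd^{m-1}\alpha;(x/d)^m\bigr)$. Then
$$
\Sigma:=\sum_{\substack{1\le d,h\le H\\Z_{d,h}\le R^m}}\frac{Z_{d,h}^{-1/m}}{d(d+h)}\ll R^{-1+\eps}.
$$
\end{lemma}

\begin{proof}
For each pair in the sum, choose $q$ such that
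$$
Z_{d,h}=q+(x/d)^m\|v\alpha\|,\qquad v:=qhd^{m-1}.
$$
Recall that $\Lambda(\alpha;x^m)\ge R^m$.

Suppose first that $m=2$, so that $R\le x^{1/3}$. Divide the sum into $O(\log^3R)$ dyadic ranges $d\asymp D$, $d+h\asymp U$, $Z_{d,h}\asymp Z$, where $D\ll U\ll R$ and $Z\ll R^2$. In each range,
$$
v\ll DUZ,\qquad\|v\alpha\|\ll D^2Z/x^2\ll R^4/x^2\le R^{-2}.
$$
By~\eqref{eq:bohr} with $Y=x^2$, there are $O(DUZ/R^2)$ possible values of $v$. Each comes from $O(R^\eps)$ pairs $(d,h)$, by the divisor bound. So the range contributes $O(Z^{1/2}R^{-2+\eps})=O(R^{-1+\eps})$.

Now let $m\ge3$, so that $R\le x^{1/4}$. If $b$ is an integer nearest to $v\alpha$, then $v\le(R^2/4)^m$ and $|v\alpha-b|\le(R^2/4x)^m$. For any two pairs we get $|vb'-v'b|\le2(R^4/16x)^m<1$. Hence all $b/v$ equal one reduced fraction $a/r$, with $r\le R^{2m}$. Consequently,
$$
Z_{d,h}=\frac qr\Bigl(r+\frac hd\,x^m|r\alpha-a|\Bigr)\ge\frac qr\cdot\frac h{d+h}\,R^m.
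$$
Since $r\mid qhd^{m-1}$, we have $r/q\le\gcd(r,h)\gcd(r,d)^{m-1}$. Thus
$$
Z_{d,h}^{-1/m}\le\frac{\gcd(r,d)\gcd(r,h)}R\cdot\frac{d+h}h,
$$
and
$$
\Sigma\le\frac1R\Bigl(\sum_{n\le H}\frac{\gcd(r,n)}n\Bigr)^2\ll\frac{(\sigma_0(r)\log R)^2}R\ll R^{-1+\eps}.\qedhere
$$
\end{proof}

\subsection{Final estimates}
By~\eqref{eq:large} and~\eqref{eq:small}, it remains to show that $W_j\ll xR^{-1+\eps}$ for each $j$. For $1\le h\le2H$ and $d\le H$ we have
\begin{equation}\label{eq:spacing}
\|h\alpha_1\|\ge\frac{\Lambda(\alpha_1;x)-h}x\ge\frac R{2x}\ge\frac{2d}x\ge\frac1N.
\end{equation}
In particular, the numbers $h\alpha_1$ with $|h|\le H$ are $R/(2x)$-separated modulo one, and so
$$
W_1\ll\sum_{d\le H}\frac1d\sum_{1\le h\le H}\frac1{\|h\alpha_1\|}\ll\frac{x\log^2R}R.
$$

Let $j\ge2$ and $m:=m_j$, and fix $d,h_2,\dots,h_j$. Whether the phase of $S_d(\vh)$ is $m$-major does not depend on $h_1$. If it is not, then $m\ge3$. With $K:=K(m)$, H\"older's inequality, \eqref{eq:spacing} and Lemma~\ref{lem:minor} give
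$$
\sum_{|h_1|\le H}\frac{|S_d(\vh)|}{d+|h_1|}
\ll d^{-1/K}\Bigl(\sum_{|h_1|\le H}|S_d(\vh)|^K\Bigr)^{1/K}
\ll\frac{x^{1-1/K+\eps}}d.
$$
Each remaining summation costs a factor $O(\log R)$. Since $x^{1/K}\ge R$, these terms contribute $O(xR^{-1+\eps})$ to $W_j$.

If the phase is $m$-major, Lemma~\ref{lem:major} gives
$$
S_d(\vh)\ll(x/d)Z_{d,|h_j|}^{-1/m+\eps}.
$$
The terms with $Z_{d,|h_j|}>R^m$ contribute $O(xR^{-1+\eps})$ directly, and the others do so by Lemma~\ref{lem:average}. This proves Theorem~\ref{thm:uniform}, and with it Theorem~\ref{thm:type}.

\section{Proof of Theorem~\ref{thm:metric}}\label{sec:metric}

\subsection{The upper bound}
By~\eqref{eq:mobius}, $\Nab(x)$ has period one in each $\alpha_j$. We use the classical second moment method, with the Rademacher--Menshov dyadic decomposition.

\begin{lemma}\label{lem:variance}
Let $1\le s\le k$. Fix $\alpha_{s+1},\dots,\alpha_k$, and let $\alpha_1,\dots,\alpha_s$ be independent and uniformly distributed in $[0,1)$. Then, almost surely,
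$$
\Nab(x)-\E\,\Nab(x)\ll x^{1/2+o(1)}.
$$
If $s\ge2$, the variance of $\Nab(x)$ is $O(x)$.
\end{lemma}

\begin{proof}
Let $X_{d,n}$ be the product in~\eqref{eq:mobius}, and fix $0<\lambda<1/2$. By~\eqref{eq:chi}, $|\widehat\chi_d(h)|\le d^{-\lambda}|h|^{\lambda-1}$ for $h\ne0$. Write $n=ga$ and $n'=gb$ with $\gcd(a,b)=1$. For $j\le s$, Parseval's identity shows that the $j$th factors of $X_{d,n}$ and $X_{d,n'}$ have covariance
$$
C_j=\sum_{t\ne0}\widehat\chi_d(tb^{m_j})\overline{\widehat\chi_d(ta^{m_j})}\ll d^{-2\lambda}(ab)^{\lambda-1}.
$$
As $0\le d^{-2}+C_j\le1/d$, we have
$$
|\Cov(X_{d,n},X_{d,n'})|\le\Bigl|\prod_{j\le s}(d^{-2}+C_j)-d^{-2s}\Bigr|\le d^{1-s}\sum_{j\le s}|C_j|.
$$
Hence
\begin{equation}\label{eq:cov}
\sum_{n,n'\le x/d}|\Cov(X_{d,n},X_{d,n'})|
\ll d^{1-s-2\lambda}\sum_{g\le x/d}\Bigl(\frac x{dg}\Bigr)^{2\lambda}\ll xd^{-s-2\lambda}.
\end{equation}
For $s\ge2$, Minkowski's inequality now gives the variance bound.

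Every initial segment of the integers in $[1,x/d]$ is a disjoint union of blocks $(b2^i,(b+1)2^i]$, at most one of each length. By Cauchy's inequality and~\eqref{eq:cov}, the maximum over such segments of $|\sum_n(X_{d,n}-\E X_{d,n})|$ has $L^2$ norm $O(x^{1/2}d^{-1/2-\lambda}\log x)$. Summing over $d\le x$, we see that $\max_{y\le x}|\Nab(y)-\E\,\Nab(y)|$ has $L^2$ norm $O(x^{1-\lambda}\log x)$. We apply Chebyshev's inequality and the Borel--Cantelli lemma along powers of two, and let $\lambda\to1/2$.
\end{proof}

For $s=k\ge2$ the mean is $\sum_{d\le x}\mu(d)d^{-k}\fl{x/d}=x/\zeta(k+1)+O(1)$. This gives the upper bound of Theorem~\ref{thm:metric}. Regarding $E=E(x)$ as a function of $\balpha\in[0,1)^k$, we also get
\begin{equation}\label{eq:L2}
\|E\|_{L^2}\ll x^{1/2}.
\end{equation}

\subsection{Fourier coefficients}
For nonzero $\bxi\in\Z^k$, \eqref{eq:mobius} gives
\begin{equation}\label{eq:fourier}
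\widehat E(\bxi)=\sum_{dn\le x}\mu(d)\prod_{j=1}^k\widehat\chi_d\Bigl(\frac{\xi_j}{d^{m_j-1}n^{m_j}}\Bigr),
\end{equation}
where we keep only the terms in which all the quotients are integers. Put $m:=m_k$ and $\bxi_\ell:=(\ell,0,\dots,0,2^{m-1}\ell^m)$.

Take $\bxi=\bxi_\ell$ with $1\le\ell\le x/2$. A nonzero term has $n=\ell/t$ with $t\mid\ell$, and $d\mid2t$. By~\eqref{eq:chi}, its size is at most $t^{-1}\min\{1/d,d^{m-1}/t^m\}\le t^{-2}$. For $t=1$ only $d=2$ contributes, and it gives $-2^{2-k}\widehat\chi_2(1)^2=2^{2-k}/\pi^2$. Let $\cL$ be the set of $\ell\le x/2$ with no prime factor below a sufficiently large constant. Since $\sum_t\sigma_0(2t)t^{-2}$ converges, for large $x$ we have
\begin{equation}\label{eq:diag}
\operatorname{Re}\sum_{\ell\in\cL}\widehat E(\bxi_\ell)\gg x.
\end{equation}

Next take $\bxi=\bxi_\ell+\bnu$, where $\bnu\ne\bm0$ is fixed and $\ell$ is large in terms of $\bnu$. Each term of~\eqref{eq:fourier} has $n\mid\ell+\nu_1$, $n^2\mid2^{m-1}\ell^m+\nu_k$, and $n\mid\nu_j$ for $1<j<k$. The first two conditions show that $n^2$ divides
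$$
2^{m-1}(-\nu_1)^m+\nu_k+2^{m-1}m(-\nu_1)^{m-1}(\ell+\nu_1).
$$
This number is nonzero unless $\nu_1=\nu_k=0$, in which case some other $\nu_j$ is nonzero. In all cases $n\ll_{\bnu}\ell^{1/2}$, so the factor with $j=1$ is $O_{\bnu}(\ell^{-1/2})$. Both $d$ and $n$ divide $2^{m-1}\ell^m+\nu_k$, whence $\widehat E(\bxi_\ell+\bnu)\ll_{\bnu}\ell^{-1/3}$. Using~\eqref{eq:L2} for bounded $\ell$, we conclude that
\begin{equation}\label{eq:offdiag}
\sum_{\ell\in\cL}\widehat E(\bxi_\ell+\bnu)\ll_{\bnu}x^{2/3}.
\end{equation}

\subsection{The lower bound}
We argue as in the theory of lacunary series. Suppose that $E(x)=o(x^{1/2})$ on a set of positive measure. By Egorov's theorem this holds uniformly, for integer $x$, on a set $\cF\subseteq[0,1)^k$ of measure $|\cF|>0$.

Put $P(\balpha):=\sum_{\ell\in\cL}\e(-\bxi_\ell\cdot\balpha)$. By strict convexity, $\ell+\ell'$ and $\ell^m+\ell'^m$ determine the pair $\{\ell,\ell'\}$, so $\|P\|_{L^4}\ll x^{1/2}$. In particular, $\int_\cF EP=o(x)$.

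Given $\delta>0$, choose a trigonometric polynomial $g$ of mean $|\cF|$ with $\|\mathbf1_\cF-g\|_{L^4}\le\delta$. By H\"older's inequality, \eqref{eq:L2} and~\eqref{eq:offdiag},
$$
\int_\cF EP=\int gEP+O(\delta x)=|\cF|\sum_{\ell\in\cL}\widehat E(\bxi_\ell)+O_g(x^{2/3})+O(\delta x).
$$
For small $\delta$ this contradicts~\eqref{eq:diag}, and Theorem~\ref{thm:metric} is proved.

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{Numbers with prescribed approximations}
Let $\Psi:\N\to(0,1]$ be such that $q^\tau\Psi(q)$ is nonincreasing for some $\tau>1$. Thus $\Psi(q)\le q^{-\tau}$. Put
$$
\cU_q:=\Bigl\{\frac{a+\eta}q:\ 0\le a<q,\ \gcd(a,q)=1,\ \Psi(q)<\eta<2\Psi(q)\Bigr\}.
$$
Probabilities and expectations below refer to the uniform distribution on $\cU_q$. The next lemma is a nested interval construction in the style of Jarn\'\i k.

\begin{lemma}\label{lem:construct}
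Let $\cQ\subseteq\N$ be infinite. For $q\in\cQ$, let $\cG_q\subseteq\cU_q$ be an open set whose probability tends to $1$ as $q\to\infty$. Then some $\alpha$ lies in infinitely many $\cG_q$ and satisfies $\|r\alpha\|\gg\Psi(r)$ for all $r\in\N$.
\end{lemma}

\begin{proof}
We first show that, with probability $1-o(1)$, we have $\|r\alpha\|\ge\Psi(r)$ for all $r>q^{1/4}$.

Suppose that $q^{1/4}<r\le1/(4\Psi(q))$, so that $r\eta/q\le1/(2q)$. If $q\mid r$, then $\|r\alpha\|=r\eta/q\ge\Psi(r)$. Otherwise $\|r\alpha\|\ge\frac12\|ra/q\|>0$, and at most $4q\Psi(r)$ residues $a$ satisfy $0<\|ra/q\|<2\Psi(r)$. The probability of a failure in this range is therefore at most $4(q/\varphi(q))\sum_{r>q^{1/4}}r^{-\tau}=o(1)$.

Now fix $a$, and consider $X<r\le2X$ with $X\ge1/(4\Psi(q))$. The number $\alpha$ ranges over an interval of length $\lambda=\Psi(q)/q\gg X^{-2}$. A failure puts $\alpha$ within $X^{-1-\tau}$ of a fraction with denominator at most $2X$. Such fractions are $(2X)^{-2}$-separated, so $O(\lambda X^2)$ of them are relevant. The probability of a failure is thus $O(X^{1-\tau})$, and the sum over dyadic $X$ is $o(1)$.

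Fix $0<c<1$ so small that the compact set
$$
\cF:=\{\alpha\in[0,1]:\|r\alpha\|\ge c\Psi(r)\text{ for all }r\in\N\}
$$
has positive measure. Let $I\subseteq[0,1]$ be a closed interval with $|I\cap\cF|>0$. The $\alpha\in I$ that meet the defining condition of $\cF$ for all $r\le q^{1/4}$ form $O(q^{1/2})$ intervals, of total length at least $|I\cap\cF|$. By inclusion--exclusion, an interval $J\subseteq[0,1]$ has probability $|J|+O(q^{-1+\eps})$. It follows that $I\cap\cF\cap\cG_q$ has probability at least $|I\cap\cF|-o(1)$.

Hence, for large $q\in\cQ$, there is a closed interval $I'\subseteq I\cap\cG_q$ with $|I'\cap\cF|>0$. We iterate this step with increasing $q$, and take a point of $\cF$ common to all the intervals.
\end{proof}

\subsection{Denominators that are powers of primes}
Let $m:=m_k$, and put
$$
M(x;\alpha):=\sum_{d\le x}\frac{\mu(d)}{d^{k-1}}\sum_{n\le x/d}\Bigl(\chi_d(\alpha d^{m-1}n^m)-\frac1d\Bigr).
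$$
By Lemma~\ref{lem:variance} with $s=k-1$, for every $\alpha_k$ and almost all $(\alpha_1,\dots,\alpha_{k-1})$ we have
\begin{equation}\label{eq:EM}
E(x)=M(x;\alpha_k)+O(x^{1/2+o(1)}).
\end{equation}
We use the moduli $p^m$, the classical extremal examples for complete exponential sums. For a prime $p$, put
$$
q:=p^m,\qquad x_p:=\bigl(q/(2\Psi(q))\bigr)^{1/m}\gg p^{\tau+1}.
$$

\begin{lemma}\label{lem:bias}
Let $c_k:=1/\zeta(k+1)-1/\zeta(k)>0$. As $p\to\infty$,
$$
\E\,\bigl|M(x_p;\alpha)+c_kx_p/p\bigr|=o(x_p/p).
$$
\end{lemma}

\begin{proof}
Write $x:=x_p$ and $\alpha=a/q+\delta$, so that $\delta$ is uniform in $(\frac12x^{-m},x^{-m})$. If $p\mid n$ and $n\le x/d$, then $\{\alpha d^{m-1}n^m\}=\delta d^{m-1}n^m<1/d$. These terms contribute
$$
\sum_{d\le x}\frac{\mu(d)}{d^{k-1}}\Bigl(1-\frac1d\Bigr)\Bigl\lfloor\frac x{dp}\Bigr\rfloor=-\frac{c_kx}p+O(\log x).
$$

Put $H:=\fl{p^{3/2}}$. Among the terms with $p\nmid n$, those with $d>H$ or $p\mid d$ contribute $O(x/H)$ trivially. By Lemma~\ref{lem:box}, the others contribute
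\begin{equation}\label{eq:Tsum}
\ll\frac xH+\sum_{\substack{1\le d,h\le H\\p\nmid d}}\frac{|T_{d,h}|}{dh},
\qquad T_{d,h}:=\sum_{\substack{n\le x/d\\p\nmid n}}\e(h\alpha d^{m-1}n^m).
\end{equation}

To bound $\E|T_{d,h}|^2$, we extend the average to all residues $a$ modulo $q$, at the cost of a factor $2$, and expand the square. Since $h<p^2$, the average over $a$ imposes $n^m\equiv n'^m$ modulo $q/\gcd(h,p)$. For each $n$, this leaves at most $m$ residue classes for $n'$. The average over $\delta$ gives a factor $O\bigl(\min\{1,x^m/(h|n-n'|^m)\}\bigr)$. Therefore
$$
\E|T_{d,h}|^2\ll\frac xd\Bigl(1+\frac{x\gcd(h,p)}{qh^{1/m}}\Bigr),
\qquad
\E|T_{d,h}|\ll x^{1/2}+\frac{x\gcd(h,p)^{1/2}}{p^{m/2}d^{1/2}h^{1/(2m)}}.
$$
The expectation of the sum in~\eqref{eq:Tsum} is thus $O(x^{1/2}\log^2p+xp^{-m/2})$, which is $o(x/p)$ if $m\ge3$.

If $m=2$, the same bound shows that the terms with $\max\{d,h\}>\log p$ contribute $o(x/p)$. Let $d,h\le\log p$. Writing $n=r+pt$, we see that any partial sum of $\e(ahdn^2/p^2)$ over $p\nmid n$ is
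$$
\ll\sum_{r=1}^{p-1}\|2ahdr/p\|^{-1}\ll p\log p.
$$
The factor $\e(h\delta dn^2)$ has total variation $O(h)$ on $[0,x/d]$. Hence $T_{d,h}\ll p\log^2p$ by partial summation, and these terms also contribute $o(x/p)$.
\end{proof}

\subsection{Conclusion of the proof}
For $q=p^m$, let $\cG_q$ be the interior of the set of $\alpha\in\cU_q$ with $M(x_p;\alpha)\le-c_kx_p/(2p)$. As $M$ is a step function of $\alpha$, passing to the interior removes only finitely many points. By Lemma~\ref{lem:bias} and Markov's inequality, $\cG_q$ has probability $1-o(1)$.

Let $\alpha_k$ be given by Lemma~\ref{lem:construct}. By~\eqref{eq:EM}, for almost all $(\alpha_1,\dots,\alpha_{k-1})$ we have $E(x_p)\le-c_kx_p/(3p)$ for infinitely many $p$.

If $\Psi(q)=q^{-\tau}$, then $\alpha_k$ has type $\tau$ and $p\asymp x_p^{1/(\tau+1)}$. If $\Psi(q)=q^{-2}\exp(-q^{\tau_\star})$, then $\alpha_k$ has exponential type $\tau_\star$ and $p\asymp(\log x_p)^{1/(m\tau_\star)}$. This proves Theorem~\ref{thm:lower}.

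\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

\subsection{Preliminary transformation}
Let $F$ be the odd function given for $t\ge0$ by
$$
F(t):=\sum_{1\le r\le t}\frac{\varphi(r)}r-\frac t{\zeta(2)},
\qquad\text{and put}\quad G(T):=\int_0^TF(t)\,dt.
$$
Then $G$ is even, and $F(t)\ll\log(2+|t|)$ by M\"obius inversion. The link between such integrals and the zeros of $\zeta(s)$ is well known.

\begin{lemma}\label{lem:G}
We have $G(T)\ll T^{\Theta+\eps}$ for $T\ge1$, and $|G(q)|\ge q^{\Theta+o(1)}$ along an infinite sequence of integers $q$.
\end{lemma}

\begin{proof}
For $\operatorname{Re}s>2$,
$$
\int_1^\infty G(T)T^{-s-1}\,dT=\frac{\zeta(s-1)}{s(s-1)\zeta(s)}-\frac1{2\zeta(2)(s-2)}.
$$
The right side has a pole at every nontrivial zero of $\zeta(s)$, so $G(T)$ is not $O(T^{\Theta-\eps})$. The bound on $F$ lets us restrict $T$ to integers, and it also gives the upper bound if $\Theta=1$.

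If $\Theta<1$, we write
$$
G(T)+\frac{T^2}{2\zeta(2)}=\frac1{2\pi i}\int_{3-i\infty}^{3+i\infty}\frac{\zeta(s-1)T^s}{s(s-1)\zeta(s)}\,ds
$$
and move the contour to $\operatorname{Re}s=\sigma:=\Theta+\eps<1$, crossing only the pole at $s=2$. For $\operatorname{Re}s\ge\sigma$ and $|\operatorname{Im}s|\ge1$ we have $\zeta(s-1)\ll|s|^{3/2-\sigma}$ and $1/\zeta(s)\ll|s|^{\eps/2}$. For the latter, see~\cite[\S14.2]{Tit}, where the argument applies to any zero-free half-plane. As $\Theta\ge1/2$, the new integral converges absolutely and is $O(T^\sigma)$.
\end{proof}

\begin{lemma}\label{lem:explicit}
Let $k=1$, $\gcd(a,q)=1$ and $\eta:=q\alpha_1-a\ne0$, and put $\Lambda:=q+x|\eta|$. Then
$$
E(x)=\frac{G(q)+G(\eta x)-G(q-\eta x)}{q\eta}+O(\Lambda\log2\Lambda).
$$
\end{lemma}

\begin{proof}
As in \S\ref{sec:large}, we sort the points $(n,b)\in\Z^2$ by the value of $r=an-qb$. The condition $b=\fl{\alpha_1n}$ means that $0\le r+\eta n<q$, which for $0<n\le x$ forces $|r|\le\Lambda$.

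Choose $a',q'$ with $aq'-qa'=1$. The points with a given $r$ are $r(q',a')+t(q,a)$ with $t\in\Z$, and $\gcd(n,b)=\gcd(r,t)$. If $r\ne0$, the number of primitive ones with $n$ in an interval of length $\lambda$ is $\lambda\varphi(|r|)/(q|r|)+O(\sigma_0(|r|))$. The value $r=0$ gives at most one primitive point with $n>0$. Hence
$$
\Nab(x)=\frac1q\int_0^x\sum_{\substack{-\eta y\le r<q-\eta y\\r\ne0}}\frac{\varphi(|r|)}{|r|}\,dy+O(\Lambda\log2\Lambda).
$$
For almost all $y$, the inner sum equals $q/\zeta(2)+F(q-\eta y)+F(\eta y)$. Integration gives the result.
\end{proof}

\subsection{Final optimizations}
Let $\alpha_1$ have type at most $\tau$, and choose $a,q$ as in \S\ref{sec:large}, so that $\Lambda\le2\sqrt x$. Let $U$ and $W$ be the larger and the smaller of $q$ and $x|\eta|$. The denominator in Lemma~\ref{lem:explicit} has size $UW/x$. By the bound on $F$ and Lemma~\ref{lem:G}, the numerator is $O(x^\eps\min\{W,U^\Theta\})$. Thus
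$$
E(x)\ll x^{1+\eps}/P+x^{1/2+\eps},\qquad P:=\max\{U,U^{1-\Theta}W\}.
$$
Since $|\eta|\gg q^{-\tau-\eps}$, we have
$$
x^{1-\eps}\ll q^\tau x|\eta|\le U^\tau W=U^{\tau-1+\Theta}\cdot U^{1-\Theta}W\le P^{\tau+\Theta}.
$$
This proves the lower bound for $\gamma(\mm,\tau)$.

Now let $\tau>2-\Theta$. For any infinite set $\cQ$, Lemma~\ref{lem:construct} with $\Psi(q)=q^{-\tau}$ and $\cG_q=\cU_q$ gives a number $\alpha_1$ of type $\tau$ such that $0<\eta\asymp q^{-\tau}$ for infinitely many $q\in\cQ$.

First let $\cQ$ be the sequence of Lemma~\ref{lem:G}, and take $x=q/\eta\asymp q^{\tau+1}$. The numerator in Lemma~\ref{lem:explicit} is $2G(q)$, and the error term is $O(q\log q)$. Hence $|E(x)|\ge q^{\tau-1+\Theta+o(1)}$, which gives $\gamma(\mm,\tau)\le(2-\Theta)/(\tau+1)$. If $\tau\le2$, this is at most $1/\tau$ and we are done.

If $\tau>2$, let $\cQ$ consist of the odd integers $q\ge3$. At $x=B/\eta$ the numerator is
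$$
J(B):=\int_0^B\bigl(F(t)+F(q-t)\bigr)\,dt.
$$
The integrand is constant on $(0,1)$ and on $(1,2)$, and
$$
J(2)-2J(1)=1-\frac{\varphi(q-1)}{q-1}\ge\frac12.
$$
So for $B=1$ or $B=2$ we have $|E(x)|\gg q^{\tau-1}\asymp x^{1-1/\tau}$. Therefore $\gamma(\mm,\tau)\le1/\tau$, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{Bak1} R.~C.~Baker, \emph{Diophantine inequalities}, London Math. Soc. Monographs, New Series 1, Oxford Univ. Press, 1986.

\bibitem{Bak2} R.~C.~Baker, Small fractional parts of polynomials, \emph{Funct. Approx. Comment. Math.} \textbf{55} (2016), 131--137.

\bibitem{BS} W.~Banks and I.~E.~Shparlinski, On the greatest common divisor of integer parts of polynomials, arXiv:2205.00253.

\bibitem{BR} V.~Bergelson and F.~K.~Richter, On the density of coprime tuples of the form $(n,\fl{f_1(n)},\dots,\fl{f_k(n)})$, where $f_1,\dots,f_k$ are functions from a Hardy field, in \emph{Number theory -- Diophantine problems, uniform distribution and applications}, Springer, 2017, 109--135.

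\bibitem{BDG} J.~Bourgain, C.~Demeter and L.~Guth, Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three, \emph{Ann. of Math.} \textbf{184} (2016), 633--682.

\bibitem{Cham} J.~Champagne, On the greatest common divisor of $n,\fl{\alpha_1n},\fl{\alpha_2n^2},\dots,\fl{\alpha_kn^k}$, arXiv:2607.27533.

\bibitem{Chat1} A.~Chatterjee, On the density of naturals $n$ coprime to $\fl{P(n)}$ for certain classes of polynomials, arXiv:2411.11316.

\bibitem{Chat2} A.~Chatterjee, On integers $n$ relatively prime to $\fl{\alpha n^2}$, arXiv:2611.04345.

\bibitem{Est} T.~Estermann, On the number of primitive lattice points in a parallelogram, \emph{Canad. J. Math.} \textbf{5} (1953), 456--459.

\bibitem{Hu} X.~Hu, Improved Weyl bounds on short intervals, arXiv:2609.02478.

\bibitem{Mont} H.~L.~Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, Amer. Math. Soc., 1994.

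\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Tit} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem{Vau} R.~C.~Vaughan, \emph{The Hardy--Littlewood method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Wat} G.~L.~Watson, On integers $n$ relatively prime to $[\alpha n]$, \emph{Canad. J. Math.} \textbf{5} (1953), 451--455.

\bibitem{Woo} T.~D.~Wooley, Nested efficient congruencing and relatives of Vinogradov's mean value theorem, \emph{Proc. London Math. Soc.} \textbf{118} (2019), 942--1016.

\end{thebibliography}

\end{document}
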